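\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\M}{\mathcal M_\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\x}{\mathbf x}
\newcommand{\g}{\mathbf g}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}

\title{The spatial Lambda-Fleming-Viot process in a fixed environment:\\ the optimal integrability condition}
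\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\'eber and Wakolbinger constructed the spatial $\Lambda$-Fleming-Viot process with mutation in almost every fixed environment of reproduction events, assuming that ancestral lineages jump at a finite rate. We remove this assumption. In every dimension and every domain, the quenched process exists as soon as $\int ur^d(1\wedge r^2)\,\zeta(dr,du)<\infty$, where $\zeta$ is the intensity of events with radius $r$ and impact $u$. It is the common limit of all approximations by finitely many events, and it is dual to a quenched genealogy. On $\R^d$ the condition is also necessary. We further show that the martingale problem of the annealed process on $\R^d$ is well posed whenever its generator is finite, which under our condition is automatic for $d\ge2$. The construction rests on a convergence theorem for Poisson products of positive contractions of a Hilbert space.
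\end{abstract}

\section{Introduction and motivation}

The spatial $\Lambda$-Fleming-Viot process (SLFV) of \cite{Eth08,BEV10} describes the genetic composition of a population that fills a domain $\T\subset\R^d$. It is driven by a Poisson configuration $\omega$ of events, called the \emph{environment}, with intensity $dt\,dz\,\zeta(dr,du)$. An event replaces a fraction $u$ of the population in the ball of centre $z$ and radius $r$ by the offspring of one parent drawn from that ball. The main result of V\'eber and Wakolbinger \cite[Theorem 1]{VW15} constructs the process for almost every fixed $\omega$ (the \emph{quenched} SLFV), with an arbitrary Feller mutation mechanism, under the condition
\begin{equation}\label{old}
\int ur^d\,\zeta(dr,du)<\infty
\end{equation}
of \cite{BEV10}. This condition makes ancestral lineages jump at a finite rate, so that their jumps can be followed one after the other. As was observed in \cite[Section 2]{BEV10}, a single lineage in $\R^d$ makes sense, as a L\'evy process, under the weaker condition
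\begin{equation}\label{levy}
\int ur^d(1\wedge r^2)\,\zeta(dr,du)<\infty.
\end{equation}

Part of the range between \eqref{old} and \eqref{levy} has been reached for the \emph{annealed} process, in which the environment is averaged out. Etheridge and Kurtz \cite[Section 4.1.1]{EK19} proved existence on $\R^d$ under \eqref{levy} when $d\ge2$. For $d=1$ they also need $\int_{r\le1}ur^2\,d\zeta<\infty$. Uniqueness for their stochastic equations is proved there under \eqref{old}, and by Zheng and Xiong \cite{ZX17} under the one-dimensional conditions just stated. It is left open in \cite{EK19} for $d\ge2$. For $\zeta=r^{-d-1-\alpha}dr\otimes\delta_{u}$ with $1<\alpha<2$, an annealed two-type process was obtained as a scaling limit in \cite{BeEV13}. Related continuum processes on the hierarchical group are studied in \cite{GdH26}. We know of no construction of the quenched SLFV beyond \eqref{old}.

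Our first aim is to construct the quenched SLFV with mutation under \eqref{levy} alone. This is Theorem~\ref{main}, which holds in every dimension and every domain. It provides a strong Markov process with c\`adl\`ag paths and its dual genealogy, and shows that both are the limit of every approximation by finitely many events. Our second aim is to show that nothing more is possible. By Theorem~\ref{necessary}, if \eqref{levy} fails on $\R^d$, the approximations lose their initial condition instantly. Thirdly, Theorem~\ref{mp} shows that the annealed martingale problem on $\R^d$ is well posed under \eqref{levy} for all $d\ge2$, and for $d=1$ whenever the generator is finite. This covers the whole range of \cite{EK19}. It is a statement about the law of the measure-valued process, and not about pathwise uniqueness for the equations of \cite{EK19}. We do not extend the look-down representation of \cite[Theorem 2]{VW15}.

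The main observation is that an event acts on the joint density of several lineages as a \emph{positive semidefinite} contraction of $L^2$. This remains true if the system is killed when prescribed pairs of lineages are hit together. Adding events therefore increases a quadratic form, and monotonicity takes the place of a finite jump rate. Several tools are borrowed. We use monotone convergence of forms \cite{Sim78} and energy estimates of the kind used for stochastic evolution equations \cite{KR81}. Conditioning a singular motion on the noise is in the spirit of \cite{LJR02}. Building a coalescing system from free particles by a priority rule follows \cite{Eva97}, and our path estimates use the forward-backward martingale method of \cite{LZ88,Tak89}.

Section~\ref{s:model} sets up the model and states Theorem~\ref{main}. Section~\ref{s:hilbert} contains the Hilbert space result, which is applied to genealogies in Section~\ref{s:gen}. The proof of Theorem~\ref{main} is completed in Section~\ref{s:slfv}. Sections~\ref{s:nec} and \ref{s:mp} treat necessity and the martingale problem.

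\section{The spatial $\Lambda$-Fleming-Viot process and its truncations}\label{s:model}

\subsection{Finitely many events}

Let $\T\subset\R^d$ be nonempty, open and connected. Let $\K$ be a compact metric space of types, and $(S_h)_{h\ge0}$ the semigroup of a Feller mutation process on $\K$. The state space $\M$ consists of the measures $m(dx,d\kappa)=dx\,\rho(x,d\kappa)$ on $\T\times\K$, with $\rho$ a probability kernel, and carries the vague topology. For $F\in L^1(\T^k)$ and $\g=(g_1,\dots,g_k)\in C(\K)^k$, put
\[
I_{F,\g}(m)=\int_{\T^k}F(\x)\prod_{j=1}^k\la\rho(x_j),g_j\ra\,d\x .
\]
The space $\M$ is compact and metrizable. The functions $I_{F,\g}$ with $F\in C_c(\T^k)$, $k\ge1$, are continuous and span a dense subspace of $C(\M)$ \cite[Section 2.2]{VW15}. Since $|I_{F,\g}|\le\|F\|_1\prod_j\|g_j\|_\infty$, continuity extends to all $F\in L^1$.

Let $\zeta$ be a $\sigma$-finite measure on $(0,\infty)\times(0,1]$. In the notation of \cite{VW15} it is $\mu(dr)\nu_r(du)$, with events of zero impact discarded. Set $E=\T\times(0,\infty)\times(0,1]$ and $\eta(de)=dz\,\zeta(dr,du)$ for $e=(z,r,u)$. Write $B(z,r)$ for the closed Euclidean ball and $B_e=B(z,r)\cap\T$. Under $\P$, the environment $\omega$ is a Poisson process on $\R\times E$ with intensity $dt\otimes\eta$.

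An event $e$ acts through the following Markov kernel $R_e$ on $\M$. Choose $y$ uniformly in $B_e$ and $\kappa$ according to $\rho(y)$, and replace $\rho(x)$ by $(1-u)\rho(x)+u\delta_\kappa$ for all $x\in B_e$. During a time $h$ without events, mutation turns $\rho(x)$ into $\rho(x)S_h$.

An \emph{exhaustion} is an increasing sequence of Borel sets $U_n\subset E$ with $\eta(U_n)<\infty$ and $\bigcup_nU_n=E$. If only the events with $e\in U_n$ are kept, each bounded time interval contains finitely many of them, and the rules above define a Markov process. Its transition operator $Q^{n,\omega}_{s,t}$ uses the events in $(s,t]$.

The corresponding genealogy starts with $k$ lineages at $\x\in\T^k$ at time $t$ and runs back to time $s$. At each retained event, every lineage in $B_e$ is hit with probability $u$, independently. Those that are hit merge into one lineage, placed uniformly in $B_e$. Let $\sigma_{ij}$ be the time it takes for lineages $i$ and $j$ to merge, with $\sigma_{ij}=\infty$ if they have not merged by time $s$. Then $\sigma$ belongs to the compact space $\F_k$ of ultrametric arrays with entries in $[0,\infty]$. The classes of the relation $\sigma_{ij}<\infty$ are called \emph{blocks}. Let $\xi=(\xi_b)_b\in\bigsqcup_{l\le k}\T^l$ list the locations of their ancestors at time $s$, in the order of the least elements of the blocks. We write $\rP^{n,\omega}_{s,t}(\x;d\sigma,d\xi)$ for the law of $(\sigma,\xi)$ given $\omega$.

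For $h=t-s$, each block $b$ is a tree of height $h$. Put $g_j$ at leaf $j$, apply $S_\ell$ along each branch of length $\ell$, and multiply at branch points. This yields a function $g_b^{\sigma,h}\in C(\K)$ at the root. Expanding the product in $R_eI_{F,\g}$ and iterating gives the duality
\begin{equation}\label{dual}
Q^{n,\omega}_{s,t}I_{F,\g}(m)=\int_{\T^k}d\x\,F(\x)\int\rP^{n,\omega}_{s,t}(\x;d\sigma,d\xi)\prod_b\la\rho(\xi_b),g_b^{\sigma,t-s}\ra .
\end{equation}
The same expansion shows that $R_e$ and $Q^{n,\omega}_{s,t}$ preserve $C(\M)$. To express convergence of genealogies we use, for $F\in L^1(\T^k)$ and $\Gamma\in C(\F_k)$, the signed measure
\begin{equation}\label{defG}
\cG^{n,\omega}_{s,t}(F,\Gamma)(d\xi)=\int_{\T^k}d\x\,F(\x)\int_{\sigma}\Gamma(\sigma)\,\rP^{n,\omega}_{s,t}(\x;d\sigma,d\xi).
\end{equation}
It is absolutely continuous, and its total variation norm is at most $\|F\|_1\|\Gamma\|_\infty$.

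\subsection{The SLFV in the full environment}

Let $v(r)=\sup_{x\in\T}\Vol(B(x,r)\cap\T)$. Our hypothesis is
\begin{equation}\tag{L}\label{L}
\int u\,v(r)\,(1\wedge r^2)\,\zeta(dr,du)<\infty .
\end{equation}
It follows from \eqref{levy} in every domain, and is equivalent to \eqref{levy} when $\T=\R^d$.

\begin{theorem}\label{main}
Assume \eqref{L}. There are a set $\Omega_0$ with $\P(\Omega_0)=1$ and, for all $\omega\in\Omega_0$, $k\ge1$ and $s\le t$, probability kernels $\rP^\omega_{s,t}(\x;d\sigma,d\xi)$ with the following properties.
\begin{itemize}
\item[(i)] For $\omega\in\Omega_0$, exactly one family $(Q^\omega_{s,t})_{s\le t}$ of transition probabilities on $\M$ satisfies \eqref{dual} with $\rP^\omega_{s,t}$ in place of $\rP^{n,\omega}_{s,t}$. It preserves $C(\M)$, and $Q^\omega_{q,s}Q^\omega_{s,t}=Q^\omega_{q,t}$ for all $q\le s\le t$. It is the transition function of a strong Markov process with c\`adl\`ag paths, which can be started from any state at any time.
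\item[(ii)] Define $\cG^\omega_{s,t}$ from $\rP^\omega_{s,t}$ as in \eqref{defG}. For every exhaustion, $T>0$, $\Psi\in C(\M)$, $F\in L^1(\T^k)$ and $\Gamma\in C(\F_k)$,
\[
\sup_{-T\le s\le t\le T}\Big(\big\|Q^{n,\omega}_{s,t}\Psi-Q^\omega_{s,t}\Psi\big\|_\infty+\big\|\cG^{n,\omega}_{s,t}(F,\Gamma)-\cG^\omega_{s,t}(F,\Gamma)\big\|_{\rm TV}\Big)\longrightarrow0
\]
in $\P$-probability. In particular, $Q^\omega$ is determined up to a $\P$-null set.
\item[(iii)] For $\omega\in\Omega_0$ and $\Psi\in C(\M)$, the following limits hold in $C(\M)$. As $t\downarrow s$, $Q^\omega_{s,t}\Psi\to\Psi$. As $s\uparrow t$, $Q^\omega_{s,t}\Psi$ tends to $R_e\Psi$ if $(t,e)\in\omega$, and to $\Psi$ if there is no event at time $t$.
\end{itemize}
\end{theorem}

We call this process the quenched SLFV. Averaging over $\omega$ gives its annealed version.

\begin{coro}\label{annealed}
Under \eqref{L}, $\bar Q_t=\E[Q^\omega_{0,t}]$ is a Feller semigroup on $C(\M)$. The annealed SLFV is a Hunt process with this semigroup.
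\end{coro}

\begin{rema}
Under \eqref{old} we recover the process of \cite{VW15}. Indeed, its lineages are hit at a bounded annealed rate. By dominated convergence, the probability that one of $k$ lineages is hit during $(s,t]$ by an event outside $U_n$ tends to $0$. So for each $s\le t$ the two duality formulas a.s.\ agree.
\end{rema}

\begin{rema}
The measure $\zeta=r^{-d-1-\alpha}dr\otimes\delta_u$ violates \eqref{old} for every $\alpha$, and satisfies \eqref{L} for all $0<\alpha<2$. When $d=1$, the hypotheses of \cite{EK19} require $\alpha<1$.
\end{rema}

\section{Products of contractions along a Poisson process}\label{s:hilbert}

Let $H$ be a separable real Hilbert space, and $(K_e)_{e\in E}$ a measurable family of self-adjoint operators with $0\le K_e\le1$. Put $A_e=1-K_e$ and, for $W\subset E$,
\[
\cE_W(f)=\int_W\la f,A_ef\ra\,\eta(de)\in[0,\infty].
\]
Since $K_e^2\le K_e$, we have for all $p,q\in H$
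\begin{equation}\label{step}
\|K_ep-q\|^2-\|p-q\|^2\le-\la p,A_ep\ra+2\la A_ep,q\ra\le\la q,A_eq\ra .
\end{equation}
Take a Poisson process on $(0,\infty)\times E$ with intensity $dh\otimes\eta$, an exhaustion $(U_n)$ and $f\in H$. Let $f^n_h$ be obtained from $f$ by applying, in chronological order, the operators $K_e$ of the points in $(0,h]\times U_n$.

\begin{prop}\label{product}
If $\{\cE_E<\infty\}$ is dense in $H$, then for every $T>0$, $\sup_{h\le T}\|f^n_h-f^{n'}_h\|\to0$ in probability as $n,n'\to\infty$.
\end{prop}

We use the monotone convergence theorem for forms \cite{Sim78}: if closed nonnegative quadratic forms increase to a densely defined form, then the limit is closed, and the associated operators converge in the strong resolvent sense. Their semigroups then converge strongly, uniformly on compact time intervals.

\begin{proof}[Proof of Proposition~\ref{product}]
Put $U_\infty=E$. For $l\le n\le\infty$ with $l<\infty$, let $P^{l,n}$ be the semigroup of the form $\cE_{l,n}=\cE_{U_n\setminus U_l}$. Let $g^{l,n}$ be the path that starts at $f$, is multiplied by $K_e$ at the points with $e\in U_l$, and follows $P^{l,n}$ between them. Let $\mathcal F_l$ be generated by the points with $e\in U_l$. For finite $n$, the mean of the product of the $K_e$ with $e\in U_n\setminus U_l$ over an interval of length $h$ is $P^{l,n}_h$. Hence $g^{l,n}_h=\E[f^n_h\mid\mathcal F_l]$.

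By the theorem just quoted, $g^{l,n}\to g^{l,\infty}$ a.s.\ as $n\to\infty$, uniformly on $[0,T]$. By the spectral theorem,
\[
D_{l,n}:=2\int_0^T\cE_{l,n}(g^{l,n}_h)\,dh
\]
is the total decrease of $\|g^{l,n}\|^2$ over the finitely many gaps between points with $e\in U_l$. Therefore $D_{l,n}\le\|f\|^2$, and $D_{l,n}\to D_{l,\infty}$ a.s.

\emph{The dissipation due to events outside $U_l$ is small.} For fixed $h$, $g^{l,\infty}_h=\lim_n\E[f^n_h\mid\mathcal F_l]$ is a bounded martingale in $l$. It converges a.s.\ in $H$ to some $g_h$, and $g^{l,\infty}_h=\E[g_h\mid\mathcal F_l]$. Multiplication by $K_e$ decreases $\|p\|^2$ by at least $\la p,A_ep\ra$. Adding the losses at the points and in the gaps, we obtain from the compensation formula
\[
\E\int_0^T\cE_E(g^{l,\infty}_h)\,dh\le\|f\|^2 .
\]
Lower semicontinuity of $\cE_E$ and Fatou's lemma give the same bound for $g$. Jensen's inequality and dominated convergence now yield
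\begin{equation}\label{tail}
\E[D_{l,\infty}]\le2\,\E\int_0^T\cE_{E\setminus U_l}(g_h)\,dh\longrightarrow0\qquad(l\to\infty).
\end{equation}

\emph{Comparison of $f^n$ with $g^{l,n}$.} Let $n<\infty$, and write $p=f^n_h$, $q=g^{l,n}_h$ and $Z_h=\|p-q\|^2$. A point with $e\in U_l$ does not increase $Z$. At a point with $e\in U_n\setminus U_l$, the jump of $Z$ is bounded by the middle term of \eqref{step}. Between points, $Z'=2\cE_{l,n}(p-q,q)$. The drift of $Z$ is therefore at most
\[
-\cE_{l,n}(p)+4\cE_{l,n}(p,q)-2\cE_{l,n}(q)=2\cE_{l,n}(q)-\cE_{l,n}(p-2q)\le2\cE_{l,n}(q).
\]
Optional stopping gives $\P(\sup_{h\le T}Z_h>\e^2)\le\e^{-2}\E[D_{l,n}]$. Consequently
\[
\limsup_{n\to\infty}\P\Big(\sup_{h\le T}\|f^n_h-g^{l,\infty}_h\|>2\e\Big)\le\e^{-2}\E[D_{l,\infty}].
\]
The triangle inequality and \eqref{tail} complete the proof.
\end{proof}

\section{The genealogy conditioned on the environment}\label{s:gen}

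In this section and the next we assume \eqref{L}. Constants do not depend on $n$. For $\e>0$, put $J_\e=\int_{r>\e}u\,v(r)\,d\zeta<\infty$. This bounds the annealed rate at which a lineage is hit by events of radius larger than $\e$.

\subsection{A particle system and its contact times}

Fix $k$, $n$ and a sampling time $t$, and let $h$ denote time elapsed backwards from $t$. Consider particles $X=(X^1,\dots,X^k)$ that never merge. At an event $e\in U_n$, each particle in $B_e$ is hit with probability $u$ and is then placed uniformly in $B_e$, all choices being independent. Let $\tau_{ij}$ be the first time at which $i$ and $j$ are hit by the same event. We call it their \emph{contact time}.

The genealogy is embedded in this system. Initially all particles are \emph{active}, and particle $j$ carries the block $\{j\}$. When several active particles are hit together, the one with least index receives all their blocks, and the others become inactive for good. The active particles evolve exactly as the ancestral lineages, and $\xi_b$ is the position of $X^{\min b}$.

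Two particles that are both active have had no contact. So $\sigma$ can be read off from $\tau$: go through the finite values of $\tau$ in increasing order, and at each value merge the active particles that are linked by pairs having this value. This rule makes sense for any array, and we denote its outcome by $\Sigma(\tau)$. The mergers it performs depend only on how the entries are ordered.

On $L^2(\T^k)$, let $a_j$ be multiplication by $u\ind_{B_e}(x_j)$. Let $\Pi^j_e$ be the orthogonal projection that averages over $x_j\in B_e$ and vanishes for $x_j\notin B_e$. The kernel of $X$ at $e$, restricted to the case where the set of hit particles is $J$, is
\[
K_{e,J}=\prod_{j\in J}u\Pi^j_e\prod_{j\notin J}(1-a_j).
\]
This is a tensor product of positive semidefinite operators. Being symmetric, it also propagates densities. For a graph $G$ on $\{1,\dots,k\}$, let $K^G_e$ be the sum of $K_{e,J}$ over the sets $J$ that contain no edge of $G$. It describes the system killed at a contact along an edge of $G$. Writing $\rm c$ for the complete graph and $A^j_e=a_j-u\Pi^j_e$, we have
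\begin{equation}\label{order}
0\le K^{\rm c}_e\le K^G_e\le K^\emptyset_e=\prod_j(1-A^j_e)\le1 .
\end{equation}

Let $\mathcal C_k$ be the set of smooth probability densities on $\T^k$ whose support is compact and avoids the diagonals $\{x_i=x_j\}$. Its span is dense in $L^1$ and in $L^2$.

\begin{lemma}\label{energy}
(a) For $\phi\in C_c^\infty(\R^{dk})$ and $0<\e\le\infty$,
\[
\int_{r\le\e}\la\phi,(1-K^\emptyset_e)\phi\ra\,\eta(de)\le C\|\phi\|^2_{H^1(\R^{dk})}\int_{r\le\e}u\,v(r)(1\wedge r^2)\,d\zeta .
\]
(b) For $F\in\mathcal C_k$ and every $G$, $\int\la F,(1-K^G_e)F\ra\,\eta(de)<\infty$. Thus Proposition~\ref{product} applies to $(K^G_e)$.
\end{lemma}

\begin{proof}
(a) The $A_e^j$ are commuting positive contractions, so $1-K^\emptyset_e\le\sum_jA^j_e$, and it suffices to treat $k=1$. Then $\la\phi,A^1_e\phi\ra=u\min_c\int_{B_e}(\phi-c)^2$. For $r\le1$, the Poincar\'e inequality on the full ball bounds this by $Cur^2\int_{B(z,r)}|\nabla\phi|^2$, and $r^d\le Cv(r)$ because $\T$ contains a ball. For $r>1$ use the bound $u\int_{B_e}\phi^2$. Now integrate over $z\in\T$.

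(b) If $i\ne j$ belong to $J$, then $K_{e,J}\le a_ia_j$ as operators. On the support of $F$, the distances $|x_i-x_j|$ exceed some $2\e>0$. Hence $\int\la F,K_{e,J}F\ra\,\eta(de)\le J_\e\|F\|_2^2$ whenever $|J|\ge2$. Combine this with (a) and \eqref{order}.
\end{proof}

\subsection{Separation of contact times}

Write $\rP^{n,\omega}_F$ for the quenched law of the particle system when $X_0$ has density $F$, and $\rP^n_F$ for its annealed law. Fix $T>0$. Let $\mathcal T_\delta$ be the event that two contact times in $[0,T]$ are different but at most $\delta$ apart.

\begin{lemma}\label{ties}
For $F\in\mathcal C_k$,
\[
\text{(a)}\ \ \lim_{a\to\infty}\sup_n\rP^n_F\Big(\sup_{h\le T}|X_h|>a\Big)=0,\qquad\qquad\text{(b)}\ \ \lim_{\delta\to0}\sup_n\rP^n_F(\mathcal T_\delta)=0 .
\]
\end{lemma}

\begin{proof}
\emph{A forward-backward decomposition.} Let $\rP^n_\lambda$ be the $\sigma$-finite annealed law started from Lebesgue measure, so that $\rP^n_F\le\|F\|_\infty\rP^n_\lambda$. Since each $K^\emptyset_e$ is symmetric, $\rP^n_\lambda$ is invariant under reversing the path and the events on $[0,T]$.

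For $W\subset U_n$, let $Y_h$ be the sum of the jumps of $\phi(X)$ caused by events in $W$ up to time $h$. Put $L_W=\int_W(K^\emptyset_e-1)\,\eta(de)$. Then $N_h=Y_h-\int_0^hL_W\phi(X_s)\,ds$ is a martingale from every starting point. Let $\tilde N$ be the same functional of the reversed path. Reversal changes the sign of the jumps but not of the integral. So $2Y_h=N_h-(\tilde N_T-\tilde N_{T-h})$ outside the event times. With a star denoting the supremum of the absolute value over $[0,T]$,
\begin{equation}\label{LZ}
Y^*\le\tfrac12N^*+\tilde N^* .
\end{equation}
For $\phi\in C_c^\infty(\R^{dk})$ we have $\rE^n_\lambda[N_T^2]=2T\int_W\la\phi,(1-K^\emptyset_e)\phi\ra\,\eta(de)$. Doob's inequality and Lemma~\ref{energy}(a) then give, for $W=U_n\cap\{r\le\e\}$ and $0<\e\le\infty$,
\begin{equation}\label{max}
\rE^n_F[(Y^*)^2]\le C\|\phi\|_{H^1}^2\int_{r\le\e}u\,v(r)(1\wedge r^2)\,d\zeta .
\end{equation}

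\emph{Proof of (a).} It suffices to treat one particle, with a bounded initial density supported in $B(0,a_0)$. Let $D$ be the total length of its jumps caused by events with $r>1$ up to time $T$. Since $J_1<\infty$ and $J_a\to0$ as $a\to\infty$, the variables $D$ are tight, uniformly in $n$.

Apply \eqref{LZ} with $\phi(x)=|x|$ and $W=U_n\cap\{r\le1\}$. This gives
\[
\sup_{h\le T}|X_h|\le a_0+D+\tfrac12N^*+\tilde N^* .
\]
The jumps of $N$ are bounded by $2$, and by \eqref{L} its predictable quadratic variation grows at a bounded rate. Hence $\exp(\pm N_h-Ch)$ are supermartingales, and $\rP^n_x(N^*\ge b)\le Ce^{-b}$ for all $x$ and $b$.

Let $b\ge a\ge a_0\vee1$ be integers. If $D\le a$, $N^*\le a$ and $b\le\tilde N^*<b+1$, then $|X_T|\le5b$. By reversibility, this event has probability at most $C\,\Vol(B(0,5b))\,e^{-b}$. Summing over $b\ge a$, we find that the probability that $\max(D,N^*,\tilde N^*)>a$ tends to $0$ as $a\to\infty$, uniformly in $n$.

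\emph{Proof of (b).} Fix $\beta>0$. We choose constants one after the other, independently of $n$. Property 1 below will fail on $[0,T]$ with probability at most $\beta$. For each other property, the probability that it fails while 1 holds will be at most $\beta$.
\begin{enumerate}
\item \emph{$X$ stays in the ball $\mathbb B=\{|\x|\le a\}$.} Choose $a$ by (a).

\item \emph{At no time are two different pairs of particles both at distance at most $\alpha$.} For $\alpha=0$, the forbidden set is a finite union of subspaces of codimension $2d\ge2$. Its intersection with $\mathbb B$ has zero $H^1$-capacity. That is, there are $\phi\in C_c^\infty$ of arbitrarily small $H^1$ norm with $\phi\ge1$ on a neighbourhood of this intersection. Since $|\phi(X_h)|\le|\phi(X_0)|+Y^*$ for $W=U_n$, the bound \eqref{max} and compactness provide $\alpha>0$.

\item \emph{Over any time interval, the jumps caused by events of radius at most $\e$ displace no particle by more than $\alpha/4$.} Apply \eqref{max} to the coordinate functions, cut off outside $\mathbb B$, and take $\e\le\alpha/4$ small.

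\item \emph{Just before and just after each hit by an event of radius larger than $\e$, all distances between particles exceed $\alpha'$.} The density of $X_h$ is at most $\|F\|_\infty$. So the expected number of such events with $X_{h-}$ in a set $O$ is at most $kJ_\e T\|F\|_\infty\Vol(O)$. By the symmetry of the $K_{e,J}$, the same bound holds with $X_h$ in place of $X_{h-}$. Take for $O$ the part of $\mathbb B$ where two particles are within $\alpha'$, and take $\alpha'$ small.

\item \emph{Property 3 holds with $(\e',\alpha')$ in place of $(\e,\alpha)$.} Take $\e'\le\e\wedge(\alpha'/4)$ small.

\item \emph{Any two events of radius larger than $\e'$ that hit particles are more than $\delta$ apart in time.} These events occur at rate at most $kJ_{\e'}$, so we take $\delta$ small.
\end{enumerate}
Suppose that 1--6 hold and that $h<h'\le(h+\delta)\wedge T$ are contact times. They belong to different pairs. At a contact caused by an event of radius $r$, the two particles are within $2r$ of each other, both before and after the event.

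If no event of radius larger than $\e$ hits a particle during $[h,h']$, then by 3 both pairs are within $2\e+\alpha/2\le\alpha$ at time $h'$. This contradicts 2. Otherwise such a hit occurs at some $h''\in[h,h']$, and one of $h,h'$ differs from $h''$. By 6, that contact and all other hits between it and $h''$ are caused by events of radius at most $\e'$. By 5, the pair concerned is within $2\e'+\alpha'/2\le\alpha'$ just before or just after $h''$. This contradicts 4. Hence $\rP^n_F(\mathcal T_\delta)\le6\beta$.
\end{proof}

\subsection{Convergence of the genealogies}

\begin{prop}\label{cauchy}
For $F\in L^1(\T^k)$, $\Gamma\in C(\F_k)$ and $T>0$,
\[
\sup_{-T\le s\le t\le T}\big\|\cG^{n,\omega}_{s,t}(F,\Gamma)-\cG^{n',\omega}_{s,t}(F,\Gamma)\big\|_{\rm TV}\longrightarrow0
\]
in $\P$-probability as $n,n'\to\infty$. The limit of $\cG^{n,\omega}(F,\Gamma)$ does not depend on the exhaustion.
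\end{prop}

\begin{proof}
By linearity and density we may take $F\in\mathcal C_k$ and $\|\Gamma\|_\infty\le1$. We drop $F,\Gamma$ from the notation. Let $w(\delta)$ be the largest change in $\Gamma$ when the finite entries of its argument move by at most $\delta$. Then $w(\delta)\to0$ as $\delta\to0$.

\emph{Fixed sampling time.} Fix $t$ and let $h=t-s$ range over $[0,T]$, with $T$ arbitrary. We count the events at backward times in $(0,h]$ rather than $[0,h)$. A.s.\ this only exchanges left and right limits, so it does not affect bounds that are uniform in $h$.

Fix $\delta>0$. Put $\theta^h_{ij}=\delta\lceil\tau_{ij}/\delta\rceil$ if $\tau_{ij}\le h$, and $\theta^h_{ij}=\infty$ otherwise. The array $\theta^h$ takes finitely many values $\theta$. Let $p^n_{h,\theta}$ be the density of $X_h$ on $\{\theta^h=\theta\}$ under $\rP^{n,\omega}_F$. By inclusion-exclusion, it is a fixed linear combination of the densities of $X_h$ on events
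\[
\{\tau_{ij}>c_{ij}\wedge h\text{ for all }i<j\},\qquad c_{ij}\in\{0,\delta,2\delta,\dots\}\cup\{\infty\}.
\]
Such a density is obtained from $F$ by applying the operators $K^G_e$ in order, where during $((l-1)\delta,l\delta]$ the graph is $G=\{ij:c_{ij}\ge l\delta\}$.

Proposition~\ref{product} applies on each of these finitely many time cells. Every subsequence thus has a further subsequence along which, a.s., the products in each cell converge uniformly in time on a countable dense set of vectors. Being contractions, they then converge on all vectors, and so do their compositions. Hence $\sup_h\|p^n_{h,\theta}-p^{n'}_{h,\theta}\|_2\to0$ in probability. The same holds in $L^1$: use the Cauchy-Schwarz inequality on a large ball, and Lemma~\ref{ties}(a) with Markov's inequality outside it.

Let $\hat\cG^n_h$ be the sum over $\theta$ of $\Gamma(\Sigma(\theta))$ times the image of $p^n_{h,\theta}(\x)\,d\x$ under $\x\mapsto(x_{\min b})_b$, where $b$ runs through the blocks of $\Sigma(\theta)$. By the above, $\hat\cG^n$ is Cauchy in probability, in total variation and uniformly in $h$. Outside $\mathcal T_\delta$, rounding preserves the order of the contact times and creates no new equalities. So $\Sigma(\theta^h)$ is the true genealogy at time $h$, with its finite entries moved by at most $\delta$. Therefore
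\[
\sup_{h\le T}\big\|\cG^{n,\omega}_{t-h,t}-\hat\cG^n_h\big\|_{\rm TV}\le w(\delta)+2\,\rP^{n,\omega}_F(\mathcal T_\delta).
\]
Letting $\delta\to0$ and using Lemma~\ref{ties}(b), we obtain the claim for fixed $t$, uniformly in $s$.

\emph{All sampling times.} By Lemma~\ref{energy}(b),
\[
\gamma=\sum_{(t,e)\in\omega}\la F,(1-K^{\rm c}_e)F\ra\,\delta_t
\]
is a.s.\ a locally finite measure on $\R$. Start the lineages at time $t$ with density $F$. Let $F'$ be their density at time $t'\le t$ on the event that no merger has occurred. Iterating \eqref{step} with $q=F$ gives $\|F'-F\|_2^2\le\gamma((t',t])$.

The law of the whole state at time $t'$ is a probability measure. Its total variation distance to the law ``no merger, density $F$'' is therefore $2\int(F-F')_+$, which is at most $2\,\Vol(\operatorname{supp}F)^{1/2}\|F'-F\|_2$. The Markov property at time $t'$ gives, for all $n$ and $s\le t'\le t$,
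\begin{equation}\label{short}
\big\|\cG^{n,\omega}_{s,t}-\cG^{n,\omega}_{s,t'}\big\|_{\rm TV}\le C\,\gamma((t',t])^{1/2}+w(t-t').
\end{equation}

Given $\e>0$, cover $[-T,T]$ by finitely many intervals $[b_l,b_{l+1})$ of length at most $\e$ with $\gamma((b_l,b_{l+1}))\le\e$. Pick a rational $q_l\in(b_l,b_{l+1})$ in each. Let $t\in[b_l,b_{l+1})$ and $s\le t$. By \eqref{short}, $\cG^{n,\omega}_{s,t}$ is within $C\sqrt\e+w(\e)$ of $\cG^{n,\omega}_{s,q_l}$ if $s\le q_l$. If $s>q_l$, it is equally close to $\cG^{n,\omega}_{s,s}$, which does not depend on $n$. Every subsequence has a further subsequence along which the convergence of the first step holds a.s.\ for all rational $t$. Along it, the convergence is thus a.s.\ uniform in $(s,t)$. This proves the first assertion.

\emph{Change of exhaustion.} Given two exhaustions, put $W_0=\emptyset$ and $W_j=W_{j-1}\cup W'_j$. Here $W'_j$ is taken alternately from the first and the second exhaustion, with index at least $j$ and so large that $\eta(W_{j-1}\setminus W'_j)\le1/j$. Then $(W_j)$ is an exhaustion. The truncations to $W_j$ and to $W_j'$ coincide on $[-T,T]$ with probability at least $1-2T/j$. So the three limits agree.
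\end{proof}

\section{The SLFV conditioned on the environment}\label{s:slfv}

We first deduce the annealed statement from the quenched one.

\begin{proof}[Proof of Corollary~\ref{annealed}]
The truncated annealed operators $\bar Q^n_t=\E[Q^{n,\omega}_{0,t}]$ form Feller semigroups, since they arise from the mutation flow by adding jumps at the finite rate $\eta(U_n)$. By Theorem~\ref{main}(ii), $\bar Q^n_t\Psi\to\bar Q_t\Psi$ in $C(\M)$, locally uniformly in $t$. Hence $\bar Q$ is a Feller semigroup. Also by (ii), the operators $Q^\omega_{s,t}$ over disjoint time intervals are independent, and their law depends only on $t-s$. So the process averaged over $\omega$ is Markov with semigroup $\bar Q$. A c\`adl\`ag Feller process is a Hunt process.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The limiting genealogy.} Fix an exhaustion. By a diagonal argument, we can find a subsequence and a set $\Omega_0$ of full measure on which the convergence in Proposition~\ref{cauchy} holds for all $k$ and $T$, and for countable dense sets of $F$ and $\Gamma$. It then holds for all $F$ and $\Gamma$. We also require that, on $\Omega_0$, event times are distinct and each truncated environment is locally finite in time. Fix $\omega\in\Omega_0$ and work along this subsequence.

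Let $\F^h_k$ be the compact set of arrays in $\F_k$ whose finite entries are at most $h$. Give $\x$ a strictly positive probability density, and consider the law of $(\x,\sigma,\xi)$ under $\rP^{n,\omega}_{s,t}$. These laws are tight, because $\sigma\in\F_k^{t-s}$ and the law of $\xi$ converges in total variation. The integrals of products of bounded continuous functions of $\x$, $\sigma$ and $\xi$ converge. So the laws converge weakly. Disintegrating the limit over $\x$ gives a kernel $\rP^\omega_{s,t}$ with $\cG^\omega_{s,t}=\lim_n\cG^{n,\omega}_{s,t}$. These limiting measures are absolutely continuous. Thus the right-hand side of the limiting duality formula does not depend on the version of $\rho$.

\emph{Existence and uniqueness of $Q^\omega$.} For $h\le2T$ and $\sigma\in\F^{2T}_k$, put
\[
\Upsilon_{m,h}(\sigma,\xi)=\prod_b\la\rho(\xi_b),g_b^{\sigma,h}\ra,
\]
where finite entries of $\sigma$ larger than $h$ are replaced by $h$. The blocks are locally constant on $\F_k^{2T}$. By the strong continuity of $(S_h)$, the map $(\sigma,h)\mapsto g_b^{\sigma,h}\in C(\K)$ is continuous. So $\Upsilon_{m,h}$ is continuous in $\sigma$, uniformly in $(m,h,\xi)$.

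Given $\e>0$, a partition of unity on $\F^{2T}_k$ therefore provides finitely many $\Gamma_i\in C(\F_k)$ and $\sigma_i\in\F^{2T}_k$ with the following property. For all $n$, $m$ and $-T\le s\le t\le T$, the right-hand side of \eqref{dual} is within $\e\|F\|_1$ of
\[
\sum_i\int\Upsilon_{m,t-s}(\sigma_i,\xi)\;\cG^{n,\omega}_{s,t}(F,\Gamma_i)(d\xi),
\]
and the same holds for the limiting kernel. Hence $Q^{n,\omega}_{s,t}I_{F,\g}(m)$ converges, uniformly in $(s,t,m)$, to the right-hand side of the limiting duality formula.

By density, $Q^{n,\omega}_{s,t}\Psi$ converges in $C(\M)$ for every $\Psi\in C(\M)$, locally uniformly in $(s,t)$. The limit $Q^\omega_{s,t}$ is a positive operator on $C(\M)$ that fixes the constants, so it is given by a probability kernel. Density also shows that the duality formula determines it. The semigroup identity passes to strong limits of contractions. For an arbitrary exhaustion, the same approximation and Proposition~\ref{cauchy} give (ii).

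\emph{Continuity in time.} For fixed $\Psi$, the following properties are clear for $Q^{n,\omega}$, and they survive uniform limits.
\begin{itemize}
\item The limits in (iii) hold. (An event $(t,e)\in\omega$ is retained for all large $n$.)
\item The map $s\mapsto Q^\omega_{s,t}\Psi\in C(\M)$ is right-continuous on $(-\infty,t)$.
\item For each $\e>0$, every bounded time interval is covered by finitely many intervals $[b_l,b_{l+1})$ such that $\|Q^\omega_{s,t}\Psi-\Psi\|_\infty\le\e$ whenever $b_l\le s\le t<b_{l+1}$.
\end{itemize}

\emph{Paths and the strong Markov property.} Let $M$ be a Markov process with transition function $Q^\omega$. On a finite subset of $[b_l,b_{l+1})$ with largest element $t$, the process $\Psi(M_s)$ is within $\e$ of the martingale $Q^\omega_{s,t}\Psi(M_s)$, which is bounded by $\|\Psi\|_\infty$. By Doob's upcrossing inequality, $\Psi(M)$ a.s.\ crosses any given interval of length greater than $3\e$ only finitely often along the rationals of a bounded time interval. Let $\e\to0$ and let $\Psi$ run through a countable dense set. Since $\M$ is compact, $M$ a.s.\ has one-sided limits along the rationals at all times.

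By (iii), applied to $\Psi$ and $\Psi^2$, $M$ is right-continuous in probability. So its right limits form a c\`adl\`ag modification. For this modification the martingale $s\mapsto Q^\omega_{s,t}\Psi(M_s)$ is right-continuous. Optional stopping gives $\rE^\omega[\Psi(M_t)\mid\mathcal F_\tau]=Q^\omega_{\tau,t}\Psi(M_\tau)$ on $\{\tau\le t\}$, for every stopping time $\tau$. This is the strong Markov property.
\end{proof}

\section{Necessity of the integrability condition}\label{s:nec}

Call $\T$ \emph{regular at infinity} if there are $x_0\in\T$ and $c>0$ such that $\Vol(B(x_0,r/2)\cap\T)\ge c\,v(r)$ for all $r\ge1$. Examples are $\R^d$, half-spaces and all bounded domains.

\begin{theorem}\label{necessary}
Suppose that $\T$ is regular at infinity, that $\K$ has at least two points, and that \eqref{L} fails. Then there are $m\in\M$ and $\Psi\in C(\M)$ with $\Psi(m)=1$ such that, for every exhaustion and every $t>0$,
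\[
\lim_{n\to\infty}\E\big[Q^{n,\omega}_{0,t}\Psi(m)\big]=0 .
\]
Hence no process that starts at $m$ and is right-continuous at time $0$ is a limit of the truncated processes, even along a subsequence and in the sense of annealed one-dimensional distributions.
\end{theorem}

\begin{proof}
We use the forms $\cE_W$ of a single particle. For $f\in L^2(\T)$,
\[
\cE_E(f)=\int u\,\mathcal V_f(r)\,\zeta(dr,du),\qquad\mathcal V_f(r)=\int_\T dz\,\min_{c\in\R}\int_{B(z,r)\cap\T}(f-c)^2 .
\]
We first show that $\cE_E(f)=\infty$ unless $f$ is constant. This is a variant of a criterion in \cite{Bre02}.

If $f$ is not constant, there are $\phi\in C_c^\infty(\T)$ and $i$ with $\int f\,\partial_i\phi\ne0$. As $r\to0$, Taylor expansion of $\phi$ gives, with $c_d=\int_{|y|\le1}y_i^2\,dy$,
\[
\int dz\,\phi(z)\int_{|y|\le r}y_i\,f(z+y)\,dy=-c_d\,r^{d+2}\int f\,\partial_i\phi+o(r^{d+2}).
\]
The inner integral is unchanged when a constant is subtracted from $f$. By the Cauchy-Schwarz inequality, the left-hand side is at most $Cr^{(d+2)/2}\mathcal V_f(r)^{1/2}$ in absolute value. So $\mathcal V_f(r)\ge c\,r^{d+2}$ for small $r$.

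Next, $f$ is non-constant on some ball in $\T$. For large $r$, this ball lies in $B(z,r)$ for all $z\in B(x_0,r/2)$, whence $\mathcal V_f(r)\ge c\,v(r)$. As $\mathcal V_f$ is nondecreasing, we get $\mathcal V_f(r)\ge c_f\,v(r)(1\wedge r^2)$ for all $r$, with $c_f>0$. Thus $\cE_E(f)=\infty$.

Let $D\subset\T$ be a closed ball, and let $P^n$ be the semigroup of $\cE_{U_n}$. By the spectral theorem, $\cE_{U_n}(P^n_t\ind_D)\le\Vol(D)/t$. Each $\cE_{U_l}$ is weakly lower semicontinuous. So every weak limit point of $(P^n_t\ind_D)_n$ in $L^2$ has finite energy $\cE_E$, and is therefore constant.

Choose $\phi\in C_c(\T)$ with $\int\phi=0$ and $\int_D\phi=1$. Then $\la\phi,P^n_t\ind_D\ra\to0$. Take distinct types $\kappa_0,\kappa_1$ and $g\in C(\K)$ with $g(\kappa_1)-g(\kappa_0)=1$. Let $\rho=\delta_{\kappa_1}$ on $D$ and $\rho=\delta_{\kappa_0}$ elsewhere, and put $\Psi=I_{\phi,g}$. Then $\Psi(m)=1$. Since $P^n$ is the annealed semigroup of one lineage, \eqref{dual} gives
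\[
\E\big[Q^{n,\omega}_{0,t}\Psi(m)\big]=\big(S_tg(\kappa_1)-S_tg(\kappa_0)\big)\la\phi,P^n_t\ind_D\ra\longrightarrow0 .\qedhere
\]
\end{proof}

\section{The martingale problem}\label{s:mp}

Let $\T=\R^d$, and let $\mathcal B$ be the generator of $(S_h)$. We use the test functions $\Psi=I_{F,\g}$ with $F=\phi_1\otimes\dots\otimes\phi_k$, $\phi_j\in C_c^\infty(\R^d)$ and $g_j\in\mathrm{Dom}(\mathcal B)$. Set
\[
\cL\Psi=\sum_{j=1}^kI_{F,(g_1,\dots,\mathcal Bg_j,\dots,g_k)}+\int\zeta(dr,du)\int_{\R^d}dz\,(R_e\Psi-\Psi),
\]
where the integral over $z$ is taken first. Consider the condition
\begin{equation}\label{Q}
\int_{r\le1}u^2r^{2d}\,\zeta(dr,du)<\infty .
\end{equation}
It follows from \eqref{L} when $d\ge2$, and from the hypothesis of \cite{EK19} when $d=1$. It is needed for $\cL$ to be finite. Indeed, if $\Psi=(I_{\phi,g})^2$ and $\rho\equiv\frac12(\delta_{\kappa_0}+\delta_{\kappa_1})$, then
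\[
R_e\Psi-\Psi=\tfrac14u^2\big(g(\kappa_1)-g(\kappa_0)\big)^2\Big(\int_{B_e}\phi\Big)^2,
\]
and the integral of this over $z$ is of order $u^2r^{2d}$ for small $r$. When $d=1$ and \eqref{Q} fails, Theorem~\ref{main} still applies, but we give no martingale characterization of the process.

\begin{theorem}\label{mp}
Let $\T=\R^d$ and assume \eqref{L}. If $d=1$, assume also \eqref{Q}. For every initial distribution, the annealed SLFV is, in law, the only c\`adl\`ag $\M$-valued process $M$ such that $\Psi(M_t)-\int_0^t\cL\Psi(M_s)\,ds$ is a martingale for every test function $\Psi$.
\end{theorem}

\begin{proof}
\emph{The generator.} Put $V_e=K^{\rm c}_e-1+\sum_jA^j_e$. Expanding according to the set $J$ of hit lineages gives
\begin{equation}\label{expand}
R_e\Psi-\Psi=-\sum_jI_{A^j_eF,\g}+I_{V_eF,\g}+\sum_{|J|\ge2}I_{F_{e,J},\g_J}.
\end{equation}
Here $F_{e,J}$ is the density of the $k-|J|+1$ lineages left when those in $J$ merge, and $\g_J$ is obtained by multiplying together the $g_j$ with $j\in J$. From the formula for $K^{\rm c}_e$,
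\begin{equation}\label{Vbound}
|V_ef|\le\sum_{i\ne j}a_i\big(a_j|f|+u\Pi^j_e|f|\big),\qquad\|V_eF\|_1+\|F_{e,J}\|_1\le C\sum_{i<j}\int a_ia_j|F| .
\end{equation}
We have $\int_{r\le\e}a_ia_j\,\eta(de)=c_\e(x_i-x_j)$, where
\[
c_\e(y)=\int_{r\le\e}u^2\,\Vol\big(B(0,r)\cap B(y,r)\big)\,d\zeta .
\]
By \eqref{Q}, $\|c_\e\|_1=\int_{r\le\e}u^2v(r)^2\,d\zeta$ is finite and tends to $0$ with $\e$. The contribution of $r>\e$ is at most $J_\e$. So the last two terms of \eqref{expand} are $\eta$-integrable in the norm of $C(\M)$.

As for the first term, in one variable $-\int A^1_e\phi(x)\,dz=u\,v(r)\,\rE[\phi(x+rY)-\phi(x)]$, where $Y$ is the difference of two independent uniform points of the unit ball. Since $Y$ is symmetric, this has $L^1$ norm at most $Cur^d(1\wedge r^2)\|\phi\|_{W^{2,1}}$. Its integral against $\zeta$ is the generator of a symmetric L\'evy process. Let $L_0$ and $P^0$ denote the generator and semigroup of $k$ independent copies of that process.

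\emph{Existence.} Take $U_n=\{|z|\le2n,\ 1/n\le r\le n,\ u\ge1/n\}$, and let $\cL^n$ be the generator of $\bar Q^n$. For large $n$, events with $r\le n$ and $|z|>2n$ miss the supports of the $\phi_j$. The bounds above and dominated convergence then give $\cL^n\Psi\to\cL\Psi$ in $C(\M)$. Passing to the limit in $\bar Q^n_t\Psi-\Psi=\int_0^t\bar Q^n_s\cL^n\Psi\,ds$ shows that the annealed SLFV is a solution.

\emph{Uniqueness.} Let $M,M'$ be solutions with the same initial law, and let $\rho_t,\rho'_t$ be their kernels. By \cite[Theorem 4.4.2]{EK86}, it suffices to show that their one-dimensional distributions agree. We prove by induction on $k$ that $\E\,I_{F,\g}(M_t)=\E\,I_{F,\g}(M_t')$ for all $t$, $F\in L^1$ and $\g\in C(\K)^k$. Fix $T$ and $g_j\in\mathrm{Dom}(\mathcal B)$. For $t\le T$, define the bounded function
\[
\Phi_t(\x)=\E\prod_j\la\rho_t(x_j),S_{T-t}g_j\ra-\E\prod_j\la\rho'_t(x_j),S_{T-t}g_j\ra .
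\]
Apply the martingale property to the time-dependent test function built from the $S_{T-t}g_j$. The time derivative cancels the mutation term. The last sum in \eqref{expand} is empty for $k=1$, and otherwise contributes equally for $M$ and $M'$ by the induction hypothesis. With $V=\int V_e\,\eta(de)$, the symmetry of $V_e$ gives
\[
\la\Phi_t,F\ra=\int_0^t\big(\la\Phi_s,L_0F\ra+\la V\Phi_s,F\ra\big)\,ds .
\]
By \eqref{Vbound}, $|V\Phi_s|\le C\big(1+\sum_{i<j}c_1(x_i-x_j)\big)$. Using cutoffs, we can therefore extend this identity to products of smooth functions that are bounded and integrable together with all their derivatives. This class is preserved by $P^0$. Testing against $P^0_{t-s}F$ yields
\[
\Phi_t=\int_0^tP^0_{t-s}V\Phi_s\,ds .
\]

Split $V=V^{\le\e}+V^{>\e}$ according to the radius. Consider the space of functions on $\R^{dk}$ normed by the supremum of $\int|f|$ over unit cubes. It contains $\Phi_s$ and $V^{\le\e}\Phi_s$, and $P^0$ is a contraction on it. By \eqref{Vbound}, $|V^{>\e}f|$ is dominated by the convolution of $|f|$ with a finite measure, so $V^{>\e}$ is bounded on this space. Iterating the last display and summing the perturbation series, we get
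\[
\Phi_t=\int_0^tP^\e_{t-s}V^{\le\e}\Phi_s\,ds ,
\]
where $P^\e$ is the semigroup generated by $L_0+V^{>\e}$.

This semigroup is sub-Markovian. It describes $k$ particles that make the jumps due to radii $r\le\e$ as independent L\'evy processes, and on which the events with $r>\e$ act jointly through $K^{\rm c}_e$. Removing the killing, that is, replacing $K^{\rm c}_e$ by $K^\emptyset_e$, can only increase its kernel. For the resulting process $X$,
\[
|\la\Phi_t,F\ra|\le C\sum_{i<j}\int_0^tdh\int d\x\,|F(\x)|\;\rE_\x\big[c_\e(X^i_h-X^j_h)\big].
\]
The pair $(X^i,X^j)$ is a Markov process, symmetric with respect to Lebesgue measure and invariant under simultaneous translations. Hence $X^i-X^j$ is a Markov process, symmetric with respect to Lebesgue measure on $\R^d$. Under $|F|\,d\x$ its initial density is bounded, and the same bound then holds at all times. It follows that $|\la\Phi_t,F\ra|\le C_F\,t\,\|c_\e\|_1$, with $C_F$ independent of $\e$. Letting $\e\to0$ gives $\Phi_T=0$. Since $\mathrm{Dom}(\mathcal B)$ is dense in $C(\K)$, this completes the induction.
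\end{proof}

\begin{thebibliography}{99}
\bibitem{BEV10} N.~H. Barton, A.~M. Etheridge and A.~V\'eber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15 (2010), 162--216.
\bibitem{BeEV13} N.~Berestycki, A.~M. Etheridge and A.~V\'eber. Large scale behaviour of the spatial $\Lambda$-Fleming-Viot process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 374--401.
\bibitem{Bre02} H.~Brezis. How to recognize constant functions. Connections with Sobolev spaces. \emph{Russian Math. Surveys} 57 (2002), 693--708.
\bibitem{Eth08} A.~M. Etheridge. Drift, draft and structure: some mathematical models of evolution. \emph{Banach Center Publ.} 80 (2008), 121--144.
\bibitem{EK19} A.~M. Etheridge and T.~G. Kurtz. Genealogical constructions of population models. \emph{Ann. Probab.} 47 (2019), 1827--1910.
\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
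\bibitem{Eva97} S.~N. Evans. Coalescing Markov labelled partitions and a continuous sites genetics model with infinitely many types. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 339--358.
\bibitem{GdH26} A.~Greven and F.~den Hollander. Continuum hierarchical Cannings process: I. Construction, duality and dichotomy. arXiv:2611.12641 (2026).
\bibitem{KR81} N.~V. Krylov and B.~L. Rozovskii. Stochastic evolution equations. \emph{J. Soviet Math.} 16 (1981), 1233--1277.
\bibitem{LJR02} Y.~Le Jan and O.~Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.} 30 (2002), 826--873.
\bibitem{LZ88} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.
\bibitem{Sim78} B.~Simon. A canonical decomposition for quadratic forms with applications to monotone convergence theorems. \emph{J. Funct. Anal.} 28 (1978), 377--385.
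\bibitem{Tak89} M.~Takeda. On a martingale method for symmetric diffusion processes and its applications. \emph{Osaka J. Math.} 26 (1989), 605--623.
\bibitem{VW15} A.~V\'eber and A.~Wakolbinger. The spatial Lambda-Fleming-Viot process: an event-based construction and a lookdown representation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 570--598; arXiv:1212.5909.
\bibitem{ZX17} J.~Zheng and J.~Xiong. Pathwise uniqueness for stochastic differential equations driven by pure jump processes. arXiv:1703.09951 (2017).
\end{thebibliography}

\end{document}
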